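\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Sublinear-degree approximation and agnostic learning of polynomial threshold functions beyond product distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

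\begin{document}
\maketitle

\begin{abstract}
We prove a polynomial approximation theorem that holds for every probability distribution on $\R^n$. After one set of small probability is discarded, every Lipschitz function of every degree-$d$ polynomial of unit $L_2$ norm can be approximated by a polynomial of degree $\widetilde O(n^{d/(d+1)})$, for fixed $d$ and fixed accuracy. The discarded set depends on neither the polynomial nor the Lipschitz function. The standard construction gives degree about $n^{d/2}$, which is not sublinear for any $d\ge2$.

It follows that degree-$d$ polynomial threshold functions (PTFs) can be agnostically learned to error $\opt+\eps$ in time $2^{\widetilde O(n^{d/(d+1)})}$ under every log-concave distribution. We know of no earlier $2^{o(n)}$-time algorithm for this problem, even for $d=2$. Under a completely arbitrary distribution, the same algorithm competes with every PTF up to the probability that its polynomial is small relative to its own $L_2$ norm. Both results extend to Boolean functions of several PTFs.

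The proof uses no noise operator. The only property of polynomials that it needs is the slow growth of the number of monomials with the degree. An operator-valued potential argument converts this growth bound into a representation of polynomials by bounded quadratic forms on tensor powers. A construction borrowed from quantum walks then composes these forms with Lipschitz functions at a small cost in degree.
\end{abstract}

\section{Introduction}

A polynomial threshold function (PTF) of degree $d$ is a function $f(x)=\sign(p(x))$, where $p:\R^n\to\R$ is a polynomial of degree at most $d$. With noiseless labels, linear programming learns such functions in time $n^{O(d)}$ under any distribution. With arbitrary labels, known algorithms depend heavily on the distribution of the examples.

Diakonikolas, Raghavendra, Servedio and Tan \cite{DRST} and Harsha, Klivans and Meka \cite{HKM} treated the Gaussian distribution and the uniform distribution on $\{-1,1\}^n$. They bounded the noise sensitivity of PTFs, which yields low-degree approximators and hence agnostic learning algorithms. The sensitivity questions are now settled up to constant factors: by Kane \cite{Kane} for the Gaussian, and by the recent proof \cite{OpenAI} of the asymptotic Gotsman--Linial conjecture \cite{GL} for the cube.

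This paper asks how much of the approximation theory survives when the distribution has no product structure. We show that approximators of sublinear degree exist for an algebraic reason that applies to every distribution.

\subsection{Agnostic Learning and Relative Margin}

Let $\D$ be a distribution on $\R^n\times\{-1,1\}$ with marginal $\mu$ on $\R^n$, and write $\|p\|_\mu=\E_{x\sim\mu}[p(x)^2]^{1/2}$. We consider classifiers
\[
f(x)=g\big(\sign(p_1(x)),\dots,\sign(p_m(x))\big),
\]
where $g:\{-1,1\}^m\to\{-1,1\}$ is arbitrary and each $p_j$ has degree at most $d$. A single PTF is the case $m=1$. Let $\opt$ be the infimum of $\Pr_{(x,y)\sim\D}[f(x)\ne y]$ over these classifiers. An \emph{agnostic learner} receives independent examples from $\D$ and must output a hypothesis with error at most $\opt+\eps$.

For $0<\gamma<1$ we also define
\[
\opt_\gamma=\inf\ \Pr_{(x,y)\sim\D}\big[f(x)\ne y\ \text{ or }\ |p_j(x)|<\gamma\|p_j\|_\mu\text{ for some }j\big],
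\]
where the infimum is over $g$ and over polynomials with $0<\|p_j\|_\mu<\infty$. We call $\gamma$ the \emph{relative margin}. It compares $p(x)$ with the root mean square of $p$, and places no restriction on the coefficients or the gradient of $p$. This is much weaker than the usual Euclidean margin. When the $\binom{n+d}{d}$ monomials are orthonormalized, a constant relative margin corresponds to a Euclidean margin of only about $n^{-d/2}$.

\subsection{Main Result: Approximation in Sublinear Degree}

Throughout the paper $n\ge2$ and $d\ge1$. The notation $\widetilde O$ hides factors polylogarithmic in $n$ and the other parameters.

\begin{theorem}\label{thm:approx}
Let $\mu$ be any probability distribution on $\R^n$ and let $0<\beta,\delta\le1/2$. There is a set $G\subseteq\R^n$ with $\mu(G)\ge1-\beta$ for which the following holds. For every polynomial $p$ of degree at most $d$ with $\|p\|_\mu\le1$ and every $1$-Lipschitz $F:\R\to\R$, there is a polynomial $Q$ of degree at most
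\[
D=\widetilde O\big(d^{7}\beta^{-3/2}\delta^{-3}\cdot n^{d/(d+1)}\big)
\]
such that
\[
\E_{x\sim\mu}\big[\one_G(x)\,|Q(x)-F(p(x))|\big]\le\delta .
\]
If $|F|\le B$ everywhere, then in addition $|Q|\le B+\delta$ on $G$.
\end{theorem}

The order of the quantifiers matters. If $G$ could depend on $p$, we would discard the points where $|p|$ is large and use univariate approximation. A learner does not know $p$, and every point may be an outlier for some polynomial.

The standard way to handle all $p$ at once is to discard points until $|p|\lesssim n^{d/2}$ for every $p$ of unit norm, and then approximate $F$ on an interval of that length. This gives degree about $n^{d/2}$. Theorem~\ref{thm:approx} replaces the exponent $d/2$ by one that is less than $1$ for every $d$.

\subsection{Application: agnostically learning PTFs in subexponential time}

The set $G$ can be computed from unlabeled examples. Running the $L_1$ polynomial regression algorithm of Kalai et al.\ \cite{KKMS} on the examples in $G$ gives the following results. All algorithms succeed with probability at least $9/10$, and running times omit a factor polynomial in the bit length of the examples.

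\begin{theorem}\label{thm:margin}
There is an algorithm that, for every distribution $\D$ on $\R^n\times\{-1,1\}$, outputs a hypothesis with error at most $\opt_\gamma+\eps$ in time
\[
\exp\Big(n^{d/(d+1)}\cdot\poly(d,m,\log n,1/\gamma,1/\eps)\Big).
\]
For fixed $d,m,\eps$, the time is $2^{o(n)}$ even when $\gamma=n^{-c}$ with a constant $c<1/(3d+3)$.
\end{theorem}

Whenever polynomials are anti-concentrated under $\mu$, the margin disappears from the statement.

\begin{theorem}\label{thm:logconcave}
Boolean functions of $m$ degree-$d$ PTFs are agnostically learnable to error $\opt+\eps$ under every log-concave distribution on $\R^n$, in time
\[
\exp\Big(n^{d/(d+1)}\cdot(2dm/\eps)^{O(d)}\cdot\log^{O(1)}n\Big).
\]
The same holds under every image of a log-concave distribution, of any dimension, by a polynomial map of degree $e$ into $\R^n$, with $(2dem/\eps)^{O(de)}$ as the middle factor. The algorithm is not given the distribution or the map.
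\end{theorem}

For real-valued prediction no margin is needed.

\begin{theorem}\label{thm:lipschitz}
There is an algorithm, with the running time of Theorem~\ref{thm:margin} for $m=1$, that for every distribution on $\R^n\times[-1,1]$ outputs $h$ with
\[
\E|h(x)-y|\le\inf_{F,p}\E|F(p(x))-y|+\eps .
\]
Here $p$ ranges over polynomials of degree at most $d$ with $\|p\|_\mu\le1$, and $F$ ranges over $(1/\gamma)$-Lipschitz functions from $\R$ to $[-1,1]$.
\end{theorem}

\paragraph{Related work.}
Polynomial regression extends from the cube to arbitrary product distributions \cite{BOW}. Under log-concave distributions it learns halfspaces \cite{KKMS} and functions of a few halfspaces \cite{KKM}, in polynomial time for fixed $\eps$. Recent work handles PTFs that depend on a low-dimensional projection of the input \cite{KSV,DKM}. For general PTFs under log-concave distributions, Diakonikolas, Kane and Stewart \cite{DKS} give a polynomial-time algorithm whose error is a fractional power of $\opt$. Bun and Steinke \cite{BS} show that the sign function has no good polynomial approximators under some heavy-tailed distributions on the line, so discarding points cannot be avoided in general. Outlier removal based on second moments is used in \cite{DV,DKS}.

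Under arbitrary distributions, Shalev-Shwartz, Shamir and Sridharan \cite{SSS} agnostically learn halfspaces in time roughly exponential in the inverse Euclidean margin. For our problem this is the $n^{d/2}$ bound described above. Subexponential algorithms are also known for agnostically learning disjunctions \cite{KKMS,DKR}, and for functions of halfspaces in the noiseless \cite{APS} and agnostic \cite{Comp} settings. These results concern linear gates. Linearizing a degree-$d$ PTF raises the dimension to $N\approx n^d$, where even a running time of $2^{\sqrt N}$ is $2^{\Omega(n)}$ for $d\ge2$.

The exponent $d/(d+1)$ is familiar from Ambainis's quantum walk \cite{Amb} and from Sherstov's bound on the approximate degree of width-$d$ DNFs \cite{She}. Our degree bound balances the same two costs, those of setup and update, as the framework of Magniez et al.\ \cite{MNRS}. The new ingredient is Lemma~\ref{lem:growth}, which replaces the sampling of coordinates in those works.

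\subsection{Techniques}

Two natural approaches fail already for log-concave distributions. The first is to use a polynomial in $p$. The tails of $p$ may be as heavy as $\exp(-t^{1/d})$, which is the regime of \cite{BS}. The second is to smooth $F(p)$ by adding noise to $x$. On the ball of radius $\sqrt n$, the polynomial $|x|^2-n$ has norm $\Theta(1)$ and gradient of length about $2\sqrt n$, so a small amount of noise overwhelms it. Estimating $p$ from a random subset of the coordinates fails for the same reason.

We therefore pass to an orthonormal basis of the degree-$d$ polynomials in $L_2(\mu)$, and encode $x$ by a unit vector $z$ in dimension about $N=\binom{n+d}{d}$. Each $p$ of unit norm becomes roughly $\sqrt N\la w,z\ra$ for a unit vector $w$. The change of basis destroys the coordinate structure, but one fact survives it. The vectors $z^{\otimes k}$ span a space of dimension only about $\binom{n+dk}{n}$, far less than $N^k$. Put
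\[
K=n^{d/(d+1)}.
\]
The proof has three steps.
\begin{itemize}
\item From the dimension bound we construct, for some $k\lesssim K$, a contraction $T$ that nearly fixes $z^{\otimes(k+1)}$ and has partial trace at most $K$. Informally, given $k$ copies of $z$, one more copy is confined to $K$ dimensions instead of $N$.

\item Using $T$, we approximate $p(x)$ by a quadratic form in $z^{\otimes(k+1)}$ whose norm is about $\sqrt K$ instead of $\sqrt N$. This works for all $p$ in a subspace of half the dimension. We then repeat on the orthogonal complement, discarding a few more points each time.

\item We apply to this form a univariate polynomial of degree about $\sqrt K$. Direct substitution would give degree $k\sqrt K$, which is too large. Because $z^{\otimes(k+1)}$ is a product vector, degree about $k+\sqrt{kK}\lesssim K$ suffices.
\end{itemize}
Several of these ideas come from quantum information, as we indicate below. The proofs use only real linear algebra.

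\subsection{Organization}

Section~\ref{sec:prel} fixes notation and records standard facts. Sections~\ref{sec:growth}, \ref{sec:forms} and~\ref{sec:compose} carry out the three steps, and Section~\ref{sec:main} combines them to prove Theorem~\ref{thm:approx}. The learning results are proved in Section~\ref{sec:learn}. Section~\ref{sec:discussion} describes what remains open.

\section{Definitions and Background}\label{sec:prel}

\subsection{Basic Definitions}

We keep the notation $N=\binom{n+d}{d}\le(n+1)^d$ and $K=n^{d/(d+1)}$, and set $\sign(0)=1$. Euclidean spaces are real and finite-dimensional. We write $|v|$ for the length of a vector and $\|A\|$ for the operator norm. For symmetric operators, $A\preceq B$ means that $B-A$ is positive semidefinite. If $V\subseteq W$ are subspaces, then their orthogonal projections satisfy $\Pi_V\preceq\Pi_W$.

For an operator $A$ on $E^{\otimes(j+k)}$, the \emph{partial trace} $\tr_jA$ over the first $j$ factors is the operator on $E^{\otimes k}$ defined by
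\[
\la u,(\tr_jA)v\ra=\sum_a\la a\otimes u,\ A(a\otimes v)\ra ,
\]
where $a$ runs over an orthonormal basis of $E^{\otimes j}$. We take $E^{\otimes0}=\R$. The partial trace preserves $\preceq$ and satisfies $\tr_j\big((I\otimes B)A(I\otimes B)\big)=B(\tr_jA)B$.

\subsection{Analytic and Probabilistic Facts}

We write $C_j$ for the Chebyshev polynomial of degree $j$, so that $C_j\big((u+u^{-1})/2\big)=(u^j+u^{-j})/2$.

\begin{fact}[see \cite{Riv}]\label{fact:cheb}
We have $|C_j|\le1$ on $[-1,1]$, and $C_j(1+u)\ge1+j^2u$ for $u\ge0$. If $q=\sum_jc_jC_j$, then $|c_j|\le2\max_{[-1,1]}|q|$. For every integer $M\ge1$, each $\Lambda$-Lipschitz function on $[-1,1]$ is uniformly within $6\Lambda/M$ of a polynomial of degree at most $M$ (Jackson's theorem).
\end{fact}

The next two facts are used only in Section~\ref{sec:learn}.

\begin{theorem}[\cite{CW}]\label{thm:cw}
There is an absolute constant $C$ such that, for every log-concave distribution $\mu$, every polynomial $p$ of degree at most $d$ with $\|p\|_\mu>0$, and every $\gamma>0$,
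\[
\Pr_{x\sim\mu}\big[|p(x)|\le\gamma\|p\|_\mu\big]\le Cd\gamma^{1/d}.
\]
\end{theorem}

\begin{fact}[see \cite{Ver}]\label{fact:vc}
Degree-$D$ PTFs on $\R^n$ have VC dimension at most $(n+1)^D$. Hence, for $M$ independent labeled examples, the largest difference between the empirical error and the true error of such a PTF has expectation $O\big(\sqrt{(n+1)^D/M}\big)$.
\end{fact}

\section{Sets of Slow Growth}\label{sec:growth}

Let $\mathcal Z$ be a nonempty set of unit vectors in a Euclidean space $E$. Let $V_k\subseteq E^{\otimes k}$ be the span of $\{z^{\otimes k}:z\in\mathcal Z\}$, let $\Pi_k$ be the orthogonal projection onto $V_k$, and let $h(k)=\dim V_k$. The following lemma is the core of the paper.

\begin{lemma}\label{lem:growth}
Suppose that $J=\ln\sum_{i\ge0}K^{-i}h(i)$ is finite. Then there are operators $T_k$ on $E^{\otimes(k+1)}$, for $k=0,1,2,\dots$, such that
\[
0\preceq T_k\preceq I,\qquad \tr_1T_k\preceq KI,
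\]
and, for every $z\in\mathcal Z$,
\[
\sum_{k\ge0}\big\la z^{\otimes(k+1)},\,(I-T_k)\,z^{\otimes(k+1)}\big\ra\le J .
\]
\end{lemma}

When $\mathcal Z$ is the whole sphere, $T_k$ is a multiple of the projection onto symmetric tensors, which underlies optimal cloning \cite{Wer}. In general, $\tr_1\Pi_{k+1}$ has average eigenvalue $h(k+1)/h(k)$ on $V_k$, but it may be much larger on the vectors $z^{\otimes k}$ that matter to us. We correct for this with a geometric series in the style of Rota's similarity theorem \cite{Rota}. The integral that defines $T_k$ below is the one used by Beigi and Tomamichel \cite{BT} to build a measurement.

\begin{proof}
Define operators on $E^{\otimes k}$ by
\[
X_k=\sum_{i\ge0}K^{-i}\tr_i\Pi_{k+i}.
\]
We use three properties of these operators, which are proved at the end.

\begin{claim}\label{claim:X}
The series converges, and for all $k\ge0$:
\[
\text{\rm(a)}\ \ \Pi_k\preceq X_k\preceq e^J\Pi_k,\qquad
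\text{\rm(b)}\ \ \tr_1X_{k+1}\preceq KX_k,\qquad
\text{\rm(c)}\ \ X_{k+1}\preceq I\otimes X_k .
\]
\end{claim}

Fix $k$, write $X=X_{k+1}$ and $Y=I\otimes X_k$, and set
\[
T_k=\int_0^\infty(Y+sI)^{-1}\,X\,(Y+sI)^{-1}\,ds .
\]
For $\lambda>0$ we have $\int_0^\infty\lambda(\lambda+s)^{-2}\,ds=1$. By (a), the range of $X_k$ is $V_k$, so
\begin{equation}\label{eq:unit}
\int_0^\infty(X_k+sI)^{-1}X_k(X_k+sI)^{-1}\,ds=\Pi_k .
\end{equation}
By (c) and \eqref{eq:unit}, the integral defining $T_k$ converges and $0\preceq T_k\preceq I\otimes\Pi_k\preceq I$. By (b) and \eqref{eq:unit},
\[
\tr_1T_k=\int_0^\infty(X_k+sI)^{-1}(\tr_1X)(X_k+sI)^{-1}\,ds\preceq K\Pi_k .
\]

Now fix $z\in\mathcal Z$ and consider the potential
\[
u_k=\int_0^\infty\Big(\frac1{1+s}-\big\la z^{\otimes k},(X_k+sI)^{-1}z^{\otimes k}\big\ra\Big)\,ds .
\]
The unit vector $z^{\otimes k}$ lies in $V_k$, so $u_k$ is a weighted average of the logarithms of the eigenvalues of $X_k$ on $V_k$. By (a), $0\le u_k\le J$.

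For positive definite $A$ and $B$, expanding $(A^{-1}-B^{-1})A(A^{-1}-B^{-1})\succeq0$ gives
\[
A^{-1}-B^{-1}\succeq B^{-1}(B-A)B^{-1}.
\]
Take $A=X+sI$ and $B=Y+sI$, evaluate both quadratic forms at $z^{\otimes(k+1)}$, and integrate over $s$. The left side gives $u_k-u_{k+1}$. By \eqref{eq:unit}, the right side gives $1-\la z^{\otimes(k+1)},T_kz^{\otimes(k+1)}\ra$. Thus
\[
\big\la z^{\otimes(k+1)},(I-T_k)z^{\otimes(k+1)}\big\ra\le u_k-u_{k+1},
\]
and the sum over $k$ telescopes to at most $J$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:X}]
Since $V_{k+i}\subseteq V_i\otimes V_k$, we have $\Pi_{k+i}\preceq\Pi_i\otimes\Pi_k$, and so
\[
0\preceq\tr_i\Pi_{k+i}\preceq h(i)\Pi_k.
\]
This gives convergence and the upper bound in (a). The term $i=0$ gives the lower bound. For (b),
\[
\tr_1X_{k+1}=\sum_{i\ge0}K^{-i}\tr_{i+1}\Pi_{k+i+1}=K(X_k-\Pi_k).
\]
For (c), let $P$ be the projection on $E^{\otimes(k+i+1)}$ that acts as the identity on factor number $i+1$ and as $\Pi_{k+i}$ on the other factors. It fixes $z^{\otimes(k+i+1)}$ for every $z\in\mathcal Z$, so $\Pi_{k+i+1}\preceq P$. Therefore
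\[
\tr_i\Pi_{k+i+1}\preceq\tr_iP=I\otimes\tr_i\Pi_{k+i}.
\]
Multiplying by $K^{-i}$ and summing over $i$ proves (c).
\end{proof}

\section{Polynomials as Bounded Quadratic Forms}\label{sec:forms}

\subsection{The encoding and its growth}

Fix a distribution $\mu$ and a parameter $0<b<1$. Let $U$ be a space of polynomials of degree at most $d$ on which $\|\cdot\|_\mu$ is finite and is a norm. Let $r=\dim U\ge1$, and let $Z(x)\in\R^r$ list the values at $x$ of an orthonormal basis of $U$. Since $\E|Z(x)|^2=r$, Markov's inequality shows that
\[
G_U=\{x:|Z(x)|^2\le r/b\}\qquad\text{satisfies}\qquad\mu(G_U)\ge1-b .
\]
Put $R=\sqrt{2r/b}$ and $E=\R\oplus\R^r\oplus\R$. We encode $x\in G_U$ by either of the two unit vectors
\begin{equation}\label{eq:encode}
z=\Big(\frac1{\sqrt2},\ \frac{Z(x)}R,\ \sigma\Big)\in E,\qquad\text{where}\qquad\sigma^2=\frac12-\frac{|Z(x)|^2}{R^2}.
\end{equation}
Each $p\in U$ then has the form $p(x)=R\la w,z\ra$, where $w$ lies in the middle summand $\R^r$ and $|w|=\|p\|_\mu$.

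We write $\E_U$ for the integral over $x\in G_U$ with respect to $\mu$, averaged over the sign of $\sigma$. The underlying measure has total mass at most $1$.

\begin{claim}\label{claim:J}
Let $\mathcal Z$ be the set of all the vectors \eqref{eq:encode}. Then the quantity $J$ of Lemma~\ref{lem:growth} is at most $7dK$.
\end{claim}

\begin{proof}
The number $h(i)$ is the dimension of the span of the coordinates of $z^{\otimes i}$, viewed as functions of $(x,\sigma)$. Since $\sigma^2$ is a polynomial in $x$ of degree at most $2d$, each coordinate has the form $A(x)$ or $\sigma A(x)$ with $\deg A\le di$. Hence $h(i)\le2\binom{n+di}{n}$.

Put $\tau=K^{-1/d}=n^{-1/(d+1)}$, so that $n\tau=K$. Then
\[
\sum_{i\ge0}K^{-i}h(i)\le2\sum_{j\ge0}\binom{n+j}{n}\tau^j=2(1-\tau)^{-(n+1)} .
\]
As $n\ge2$, we have $1-\tau\ge1-2^{-1/(d+1)}\ge1/(2d+2)$. Therefore
\[
J\le\ln2+(n+1)\frac{\tau}{1-\tau}\le1+3(d+1)K\le7dK .\qedhere
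\]
\end{proof}

\subsection{Representing half of the space}

\begin{lemma}\label{lem:half}
Let $0<\alpha<1$. There are a subspace $U'\subseteq U$ of dimension greater than $r/2$ and a positive integer $\ell=O(dK/(b\alpha^2))$ with the following property. For every $p\in U'$ with $\|p\|_\mu\le1$, there is a symmetric operator $H$ on $E^{\otimes\ell}$ such that
\[
\|H\|\le\frac{46\sqrt K}{b\alpha}\qquad\text{and}\qquad\E_U\big|p(x)-\la z^{\otimes\ell},Hz^{\otimes\ell}\ra\big|\le\alpha .
\]
\end{lemma}

\begin{proof}
Put $\eta=b\alpha^2/64$. Apply $\E_U$ to the last inequality of Lemma~\ref{lem:growth}. By Claim~\ref{claim:J}, one of the first $\lceil14dK/\eta\rceil$ terms of the resulting sum is at most $\eta/2$. So, with room to spare, there are $k<\lceil14dK/\eta\rceil$ and an operator $T$ on $E^{\otimes(k+1)}$ with
\begin{equation}\label{eq:T}
0\preceq T\preceq I,\qquad\tr_1T\preceq KI,\qquad\E_U\big\la z^{\otimes(k+1)},(I-T)z^{\otimes(k+1)}\big\ra\le\eta .
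\end{equation}
Fix any such $k$ and $T$, and let $\ell=k+1$.

\medskip\noindent\emph{Choosing the subspace.}
For $w\in\R^r\subseteq E$, define $O_w:E^{\otimes\ell}\to E^{\otimes k}$ by $\la u,O_wv\ra=\la w\otimes u,Tv\ra$. Then
\begin{equation}\label{eq:split}
\la w,z\ra=\la z^{\otimes k},O_wz^{\otimes\ell}\ra+a_w(z),\qquad\text{where}\quad a_w(z)=\big\la w\otimes z^{\otimes k},(I-T)z^{\otimes\ell}\big\ra .
\end{equation}
Let $w$ run over an orthonormal basis of $\R^r$. The vectors $w\otimes z^{\otimes k}$ are orthonormal, and we have $T^2\preceq T$ and $(I-T)^2\preceq I-T$. Hence
\begin{align*}
\sum_wa_w(z)^2&\le|(I-T)z^{\otimes\ell}|^2\le\la z^{\otimes\ell},(I-T)z^{\otimes\ell}\ra,\\
\sum_w|O_w^{\top}z^{\otimes k}|^2&=\sum_w|T(w\otimes z^{\otimes k})|^2\le\la z^{\otimes k},(\tr_1T)z^{\otimes k}\ra\le K,\\
\sum_w|O_wz^{\otimes\ell}|^2&\le|Tz^{\otimes\ell}|^2\le1 .
\end{align*}
Consequently the positive semidefinite quadratic form
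\[
\Gamma(w)=\E_U\Big[\frac{a_w(z)^2}{\eta}+\frac{|O_w^\top z^{\otimes k}|^2}{K}+|O_wz^{\otimes\ell}|^2\Big]
\]
on $\R^r$ has trace at most $3$. Fewer than $r/2$ of its eigenvalues exceed $6/r$. So, again with room to spare, there is a subspace of dimension greater than $r/2$ on which
\begin{equation}\label{eq:Gamma}
\Gamma(w)\le8|w|^2/r .
\end{equation}
Fix any such subspace, and let $U'$ be the corresponding space of polynomials.

\medskip\noindent\emph{Truncating the operator.}
Let $p=R\la w,z\ra$ belong to $U'$, with $|w|\le1$, and put $O=R\,O_w$. By \eqref{eq:Gamma} we have $R^2\Gamma(w)\le16/b$, so
\begin{equation}\label{eq:three}
\E_U(Ra_w)^2\le\frac{16\eta}b=\frac{\alpha^2}4,\qquad\E_U|O^\top z^{\otimes k}|^2\le\frac{16K}b,\qquad\E_U|Oz^{\otimes\ell}|^2\le\frac{16}b .
\end{equation}
Let $L=32\sqrt K/(b\alpha)$. Let $P$ be the projection onto the span of the eigenvectors of $OO^\top$ with eigenvalue greater than $L^2$, and put $O'=(I-P)O$. Then $\|O'\|\le L$, and $|Pu|\le|O^\top u|/L$ for every $u$. By Cauchy--Schwarz and \eqref{eq:three},
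\[
\E_U\big|\la z^{\otimes k},POz^{\otimes\ell}\ra\big|
\le\frac1L\,\E_U\big[|O^\top z^{\otimes k}|\cdot|Oz^{\otimes\ell}|\big]
\le\frac{16\sqrt K}{bL}=\frac\alpha2 .
\]
Together with \eqref{eq:split} and the first bound in \eqref{eq:three}, this gives
\[
\E_U\big|p(x)-\la z^{\otimes k},O'z^{\otimes\ell}\ra\big|\le\alpha .
\]
Finally let $e_0=(1,0,0)\in E$, and define $A$ on $E^{\otimes\ell}$ by $Av=\sqrt2\,e_0\otimes O'v$. Since $\la z,e_0\ra=1/\sqrt2$, we have $\la z^{\otimes\ell},Az^{\otimes\ell}\ra=\la z^{\otimes k},O'z^{\otimes\ell}\ra$. The operator $H=(A+A^\top)/2$ defines the same quadratic form, and $\|H\|\le\sqrt2L\le46\sqrt K/(b\alpha)$.
\end{proof}

\section{Composing with a Lipschitz Function}\label{sec:compose}

The next lemma is amplitude estimation with an approximate reflection \cite{MNRS}, written as a polynomial identity in the spirit of \cite{BBCMW,She}. The connection between reflections and Chebyshev polynomials is standard in work on quantum walks; see \cite{Sze,GSLW}.

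\begin{lemma}\label{lem:compose}
Let $H$ be a symmetric operator on $E_1\otimes\dots\otimes E_\ell$ with $\|H\|\le\Lambda$, where $\Lambda\ge1$. Let $F:\R\to\R$ be $1$-Lipschitz and let $0<\delta\le1/2$. There is a polynomial $P$ in the coordinates of $y_1\in E_1,\dots,y_\ell\in E_\ell$, of total degree
\[
O\Big(\ell+\frac\Lambda\delta\,\sqrt\ell\,\log\frac\Lambda\delta\Big),
\]
such that whenever all the $y_i$ are unit vectors and $\Phi=y_1\otimes\dots\otimes y_\ell$,
\[
\big|P(y_1,\dots,y_\ell)-F(\la\Phi,H\Phi\ra)\big|\le\delta .
\]
\end{lemma}

\begin{proof}
We may assume that $F(0)=0$. Let $M=\lceil12\Lambda/\delta\rceil$. By Fact~\ref{fact:cheb} there is $q=\sum_{j=0}^Mc_jC_j$ with $|q(t)-F(\Lambda t)|\le\delta/2$ on $[-1,1]$. Then $|q|\le2\Lambda$ on $[-1,1]$, so $|c_j|\le4\Lambda$. It suffices to approximate $q(t)$ to within $\delta/2$ at $t=\la\Phi,H\Phi\ra/\Lambda$.

Put $H_0=H/\Lambda$, and on two copies of the tensor product define
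\[
A=\begin{pmatrix}H_0&\sqrt{I-H_0^2}\\ \sqrt{I-H_0^2}&-H_0\end{pmatrix},\qquad
\Psi=\begin{pmatrix}\Phi\\0\end{pmatrix},\qquad
B=2\Psi\Psi^\top-I .
\]
Both $A$ and $B$ are symmetric and orthogonal, $A$ does not depend on the $y_i$, and $\la\Psi,A\Psi\ra=t$. The orthogonal operator $W=BA$ satisfies
\[
(W+W^{-1})\Psi=BA\Psi+AB\Psi=(2t\Psi-A\Psi)+A\Psi=2t\Psi .
\]
Hence $(W^j+W^{-j})\Psi=2C_j(t)\Psi$. Since $W^{-j}=(W^j)^\top$, we obtain
\begin{equation}\label{eq:walk}
\la\Psi,(BA)^j\Psi\ra=C_j(t).
\end{equation}

The entries of $B$ have degree $2\ell$, and we now replace $B$ by a matrix of lower degree. Let $\Delta$ be the sum, over $1\le i\le\ell$, of the operator $I-y_iy_i^\top$ acting on the $i$th factor. Its entries have degree at most $2$. For unit vectors $y_i$ it is a sum of commuting projections, so its eigenvalues lie in $\{0,1,\dots,\ell\}$ and its kernel is spanned by $\Phi$.

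Let $\xi=\delta/(16\Lambda M^2)$ and $a=\lceil\sqrt\ell\,\rceil$, and put
\[
\rho(u)=\left(\frac{C_a\big(1+(1-u)/\ell\big)}{C_a(1+1/\ell)}\right)^{2\lceil\log_4(1/\xi)\rceil}.
\]
The denominator is at least $2$ by Fact~\ref{fact:cheb}. So $\rho(0)=1$ and $0\le\rho\le\xi$ on $[1,\ell]$. It follows that
\[
\widetilde B=\begin{pmatrix}2\rho(\Delta)-I&0\\0&-I\end{pmatrix}
\qquad\text{satisfies}\qquad\|\widetilde B\|\le1,\quad\|\widetilde B-B\|\le2\xi ,
\]
and therefore $\|(\widetilde BA)^j-(BA)^j\|\le2j\xi$. Define
\[
P=\sum_{j=0}^Mc_j\,\la\Psi,(\widetilde BA)^j\Psi\ra .
\]
By \eqref{eq:walk}, $|P-q(t)|\le\sum_{j=1}^M4\Lambda\cdot2j\xi\le8\Lambda M^2\xi=\delta/2$. The degree of $P$ is at most $2\ell+2M\deg\rho$, and $\deg\rho=O(\sqrt\ell\log(\Lambda/\delta))$.
\end{proof}

\section{Proof of Theorem~\ref{thm:approx}}\label{sec:main}

Set
\[
S=\lfloor\log_2N\rfloor+1=O(d\log n),\qquad b=\beta/S,\qquad\alpha=\delta/(2S).
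\]

\paragraph{The set $G$.}
Among the polynomials of degree at most $d$ with finite norm, let $U_1$ be a linear complement of those of norm zero. Every such polynomial agrees $\mu$-almost everywhere with an element of $U_1$, so we may assume that $p\in U_1$.

As long as $U_s\ne\{0\}$, apply Lemma~\ref{lem:half} to $U_s$ to obtain $U_s'$ and $\ell_s$, and let $U_{s+1}$ be the orthogonal complement of $U'_s$ in $U_s$. Each stage more than halves the dimension, so there are at most $S$ stages, and $U_1$ is the orthogonal direct sum of the spaces $U'_s$. Define
\[
G=\bigcap_sG_{U_s}.
\]
Then $\mu(G)\ge1-Sb=1-\beta$, and $G$ does not depend on $p$ or $F$.

\paragraph{The polynomial $Q$.}
Write $p=\sum_sp_s$ with $p_s\in U'_s$, so that $\|p_s\|_\mu\le1$. For $x\in G$, let $z_s$ be the encoding \eqref{eq:encode} at stage $s$, with last coordinate $\sigma_s$. We choose the signs of the $\sigma_s$ independently and uniformly. Let $H_s$ be the operator that Lemma~\ref{lem:half} provides for $p_s$. Put
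\[
\Phi=\bigotimes_sz_s^{\otimes\ell_s},\qquad H=\sum_sH_s,
\]
where $H_s$ acts on the factors of stage $s$ and as the identity on the others. The $z_s$ are unit vectors, so $\la\Phi,H\Phi\ra=\sum_s\la z_s^{\otimes\ell_s},H_sz_s^{\otimes\ell_s}\ra$. Hence
\begin{equation}\label{eq:sum}
\E_{x,\sigma}\big[\one_G(x)\,|p(x)-\la\Phi,H\Phi\ra|\big]\le S\alpha=\delta/2 .
\end{equation}
The number of tensor factors and the norm of $H$ satisfy
\[
\ell=\sum_s\ell_s=O\Big(\frac{dS^4K}{\beta\delta^2}\Big),\qquad\|H\|\le\Lambda=\frac{92S^3\sqrt K}{\beta\delta}.
\]

Apply Lemma~\ref{lem:compose} with accuracy $\delta/2$, and substitute the vectors $z_s$ into the resulting polynomial $P$. Let $Q(x)$ be the average of the result over the signs of the $\sigma_s$. Averaging removes every term containing an odd power of some $\sigma_s$. Each $\sigma_s^2$ is a polynomial in $x$ of degree at most $2d$, and every other coordinate of $z_s$ is a polynomial of degree at most $d$. So $Q$ is a polynomial in $x$, and
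\[
\deg Q\le d\deg P=O\Big(\frac{d^2S^5K}{\beta^{3/2}\delta^3}\log\frac{nS}{\beta\delta}\Big),
\]
which is the claimed bound.

For each $x\in G$, the value $Q(x)$ is within $\delta/2$ of $\E_\sigma F(\la\Phi,H\Phi\ra)$. This gives $|Q|\le B+\delta$ on $G$ when $|F|\le B$. Since $F$ is $1$-Lipschitz, \eqref{eq:sum} then gives $\E[\one_G|Q-F(p)|]\le\delta$. \qed

\section{Application to Agnostic Learning}\label{sec:learn}

We apply Theorem~\ref{thm:approx} to the empirical distribution of a sample. The set $G$ is used only to select training examples, so it plays no part in the generalization bound.

\subsection{Computing the outliers}

\begin{lemma}\label{lem:compute}
Let $\mu$ be uniform on a list of $M$ rational points. The points of the list that lie in a set $G$ satisfying Theorem~\ref{thm:approx} can be found in time polynomial in $M$, in their bit length, and in $\exp\big(K\cdot\poly(d,\log n)/(\beta\delta^2)\big)$.
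\end{lemma}

\begin{proof}
We follow Section~\ref{sec:main}, maintaining a rational basis of $U_s$. Gaussian elimination gives $U_1$. The quantity $|Z(x)|^2$ is a rational expression in the basis and its Gram matrix, so membership in $G_{U_s}$ can be decided exactly.

For each $k<\lceil14dK/\eta\rceil$, minimizing the expectation in \eqref{eq:T} subject to the first two conditions there is a semidefinite program with matrices of order at most $(N+2)^{k+1}$. Its feasible region is bounded and contains an explicit ball around $I/(2\dim E)$, and the coefficients of its objective are bounded. For some $k$ the optimum is at most $\eta/2$. Solving each program to accuracy $\eta/4$ therefore produces $k$ and $T$ satisfying \eqref{eq:T}.

Next we compute $\Gamma$ and diagonalize it approximately. Its trace is at most $3$, and there is a gap between the eigenvalue bound $6/r$ and the requirement $8/r$. So accuracy $1/\poly(N)$ suffices to find a rational subspace $U_s'$ satisfying \eqref{eq:Gamma}. Its orthogonal complement is computed exactly. Bit lengths grow by a factor $N^{O(1)}$ in each of the $S$ stages, which is within the stated bound.
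\end{proof}

\subsection{Proof of Theorem~\ref{thm:margin}}

Assume $0<\eps<1$, and put
\[
\gamma'=\frac{\gamma}{\sqrt{20m}},\qquad\beta=\frac\eps5,\qquad\delta=\frac{\eps\gamma'}{5m}.
\]
Let $D$ be the degree bound of Theorem~\ref{thm:approx} for these parameters. The algorithm is as follows.
\begin{enumerate}
\item Draw $M=O\big((n+1)^{mD}/\eps^2\big)$ examples, and let $\widehat\mu$ be the empirical distribution of their points.
\item Find the examples that lie in the set $G$ for $\widehat\mu$, using Lemma~\ref{lem:compute}.
\item By linear programming, find a polynomial $Q^*$ of degree at most $mD$ that minimizes the sum of $|Q^*(x)-y|$ over those examples.
\item Output $h=\sign(Q^*-t)$, where $t\in[-1,1]$ minimizes the empirical error.
\end{enumerate}
The logarithm of the running time is $\widetilde O(K/\gamma^3)\cdot\poly(d,m,1/\eps)$. This gives both claims about the running time.

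For the analysis, write $\widehat\E$ for averages over the sample. Fix $g$ and $p_1,\dots,p_m$ that come within $\eps/5$ of the infimum defining $\opt_\gamma$, normalized so that $\|p_j\|_\mu=1$. Call an example \emph{bad} if it is misclassified by this classifier or has $|p_j(x)|<\gamma$ for some $j$. By Markov's inequality, Hoeffding's inequality and Fact~\ref{fact:vc}, the following hold together with probability at least $9/10$:
\begin{itemize}
\item $\sum_j\|p_j\|_{\widehat\mu}^2\le20m$;
\item the fraction of bad examples is at most $\opt_\gamma+2\eps/5$;
\item the empirical and true errors of every PTF of degree $mD$ differ by at most $\eps/5$.
\end{itemize}

Let $\varphi_j(x)$ be $p_j(x)/\gamma$ clipped to $[-1,1]$, and let $F$ be the function that clips its argument to $[-\gamma',\gamma']$. Then $F(p_j/\sqrt{20m})=\gamma'\varphi_j$. Apply Theorem~\ref{thm:approx} to $\widehat\mu$, $p_j/\sqrt{20m}$ and $F$, and divide the resulting polynomial by $\gamma'+\delta$. We obtain a polynomial $Q_j$ of degree at most $D$ with
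\[
|Q_j|\le1\ \text{ on }G,\qquad\widehat\E\big[\one_G|Q_j-\varphi_j|\big]\le2\delta/\gamma' .
\]

Extend $g$ multilinearly. On $[-1,1]^m$ the extension takes values in $[-1,1]$ and is $1$-Lipschitz in each variable. Moreover $g(\varphi_1,\dots,\varphi_m)=y$ on every example that is not bad. Hence $Q=g(Q_1,\dots,Q_m)$, which has degree at most $mD$, satisfies
\[
\widehat\E\big[\one_G|Q-y|\big]\le\frac{2m\delta}{\gamma'}+2\Big(\opt_\gamma+\frac{2\eps}5\Big)=2\Big(\opt_\gamma+\frac{3\eps}5\Big).
\]
The same bound holds for the minimizer $Q^*$.

As in \cite{KKMS}, a uniformly random $t\in[-1,1]$ has $\sign(Q^*(x)-t)\ne y$ with probability at most $|Q^*(x)-y|/2$. Counting every example outside $G$ as an error, the best $t$ has empirical error at most $\opt_\gamma+3\eps/5+\beta$. So the true error of $h$ is at most $\opt_\gamma+\eps$. \qed

\subsection{Proofs of Theorems~\ref{thm:logconcave} and~\ref{thm:lipschitz}}

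\begin{proof}[Proof of Theorem~\ref{thm:logconcave}]
Let $\mu$ be the image of a log-concave distribution under a polynomial map $\psi$ of degree $e\ge1$. The first assertion is the case where $\psi$ is the identity. Every polynomial has finite norm under $\mu$, and a polynomial of norm zero can be replaced by the constant $1$ without changing the error of a classifier. Applying Theorem~\ref{thm:cw} to each $p_j\circ\psi$ gives
\[
\opt_\gamma\le\opt+m\cdot Cde\,\gamma^{1/(de)} .
\]
Now use Theorem~\ref{thm:margin} with accuracy $\eps/2$ and $\gamma=(\eps/(2Cdem))^{de}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lipschitz}]
Run the first three steps of the algorithm with $m=1$, and let $h$ be $Q^*$ clipped to $[-1,1]$. Fix $F$ and $p$ within $\eps/10$ of the infimum. With probability at least $0.94$ we have $\|p\|^2_{\widehat\mu}\le20$, and the empirical loss of $F(p)$ is within $\eps/10$ of its true loss.

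Apply Theorem~\ref{thm:approx} to $\widehat\mu$, $p/\sqrt{20}$ and the $1$-Lipschitz function $u\mapsto\gamma'F(\sqrt{20}\,u)$, and divide by $\gamma'$. This gives $Q$ of degree at most $D$ with $\widehat\E[\one_G|Q-F(p)|]\le\eps/5$. Clipping does not increase the loss, and the examples outside $G$ contribute at most $2\beta$. So the empirical loss of $h$ exceeds the infimum by at most $4\eps/5$.

Finally,
\[
|h(x)-y|=\int_{-1}^1\one\big[\sign(Q^*(x)-t)\ne\sign(y-t)\big]\,dt .
\]
Apply Fact~\ref{fact:vc} for each $t$, with labels $\sign(y-t)$, and integrate over $t$. By Markov's inequality, the true loss of $h$ is within $\eps/5$ of its empirical loss with probability at least $0.99$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Our results leave two gaps. The first is the margin in Theorem~\ref{thm:margin}: we do not obtain error $\opt+\eps$ under arbitrary distributions. The difficulty arises when the best polynomial is much smaller than its own norm on a set of substantial probability. For any one polynomial, this can happen only near a few thresholds.

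\begin{prop}
Let $m=1$, let $\D$ be arbitrary, let $p$ have degree at most $d$ with $\|p\|_\mu=1$, and let $\gamma=\eps^2/2$. For all but an $\eps$ fraction of the thresholds $\theta\in[-1,1]$,
\[
\opt_\gamma\le\Pr_{(x,y)\sim\D}[\sign(p(x)-\theta)\ne y]+\eps .
\]
\end{prop}

\begin{proof}
We have $\|p-\theta\|_\mu\le2$, and this norm vanishes for at most one $\theta$. For each $x$, a uniformly random $\theta$ satisfies $|p(x)-\theta|<2\gamma$ with probability at most $2\gamma=\eps^2$. By Markov's inequality, $\Pr_x[|p(x)-\theta|<2\gamma]\le\eps$ for all but an $\eps$ fraction of $\theta$.
\end{proof}

The second gap is the running time. For Gaussian examples and fixed $d$ and $\eps$, the algorithms of \cite{DRST,HKM} run in polynomial time, whereas ours is only subexponential. We have no lower bound that rules out polynomial time for all log-concave distributions, and we do not know whether the exponent $d/(d+1)$ in Theorem~\ref{thm:approx} is optimal. On the cube, \cite{DRST} turned a sublinear bound on average sensitivity into a dimension-free bound on noise sensitivity. It would be very interesting to find a corresponding reduction that starts from Theorem~\ref{thm:approx}.

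\end{document}
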